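\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[authoryear]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{step}{Step}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{False Narratives and Anecdotal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equilibrium models of political narratives assume that the public evaluates each narrative against long-run frequencies. We study a public that reasons from anecdotes: a narrative reminds each voter of one precedent, and recent precedents come to mind more easily. Eliaz, Galperti and Spiegler asked whether anecdotal reasoning reproduces their equilibrium. When everyone recalls the latest precedent it does not, and we solve the resulting cycle exactly. Our main result determines which recency-biased memories do. Along a sequence of memories, long-run frequencies converge robustly to equilibrium, for all generic finite systems of policies, coalitions and narratives, if and only if the distribution of memory spans has no scaling limit on a lattice. Voters who keep one anecdote per narrative and rarely replace it pass this test. Voters with a common span fail it, however long the span. In a fragmented society whose equilibrium gives the effective policy probability one third, a common span can make that policy exponentially rare in the number of social groups.
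\end{abstract}

\section{Introduction}

Political arguments are often conducted by precedent. A candidate who blames a rival camp for high prices rarely presents a conditional frequency. She asks voters to remember how things were when that camp was out of office. Her narrative decides which episodes count as relevant, and her listeners' memory decides which of them comes to mind. This paper studies the policies and governments that such a public sustains over time.

We work in the framework of \citet{EGS}, henceforth EGS, who extend the theory of competing narratives of \citet{ES} to a society of many groups. A narrative attributes a public outcome to selected features of the government, such as its policy or the groups it excludes. A platform mobilizes support in proportion to the success rate of past governments with the same features. In equilibrium, popular but ineffective policies share power with the effective one, because false narratives let them claim its record.

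This equilibrium presumes that voters know long-run success rates, and EGS support it with a process in which all of history is remembered. They also suggest a less demanding reading, in which a narrative reminds voters of its last precedent and the equilibrium belief is the chance that this anecdote is favorable. They leave open whether such a process generates the equilibrium frequencies.\footnote{See their Section 6.2. References to sections and propositions of EGS follow the June 2022 arXiv version.} The answer decides whether the theory applies to voters who do no statistics.

The difficulty is that each narrative runs on its own clock. The last ten periods in which one group was out of power and the last ten in which another was may lie far apart. Narratives are therefore judged against different samples, and no single distribution of past governments describes public opinion. Moreover, every government enters the records of several narratives and pushes older episodes out of each of them.

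We allow any finite set of policies and coalitions, any effects of these on the outcome, and any family of narratives that includes the true one, subject only to the absence of certain ties. We also allow any memory in which a more recent precedent is at least as likely to be recalled as an older one. Every such memory is a mixture of \textit{spans}, where a voter with span $j$ draws her anecdote from the last $j$ precedents. We obtain three findings.

First, the literal question has a negative answer. When all voters recall the last precedent, every success of the effective policy is followed by a procession of false narratives. Each viable false platform rules once, however slight its advantage in popularity. The frequencies depend on the number of these platforms and generically differ from equilibrium.

Second, and this is our main result, we characterize the memories that do support the equilibrium. A sequence of memories has a \textit{rhythm} if, in some unit of time, spans cluster at whole numbers of units. Long-run frequencies converge to equilibrium in every society, and under every nearly competitive political process, if and only if there is no rhythm. Short memory is one instance of a rhythm, with a unit of one period. A long span that all voters share is another. By contrast, voters who keep one anecdote per narrative and seldom update it have no rhythm. Collectively they behave as if they knew the equilibrium frequencies.

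Third, the failures can be large. EGS find that when the domain of tribal narratives is rich, these narratives crowd each other out, and the effective policy attains its highest possible equilibrium probability. We exhibit such a society in which this probability is $1/3$ for every number $n$ of factions. Under any fixed memory, the actual frequency tends to zero as $n$ grows. Under a common span of any length, an initial spell of good government leads to a frequency of at most $24\cdot2^{-n}$.

\section{A Model}

We describe the static environment first and then add memory.\medskip

\noindent\textit{Governments and outcomes}

\noindent Let $X$ be a finite set of \textit{governments}, each interpreted as a policy together with a coalition. Government $x$ produces the good outcome $y=1$ with probability $q(x)$, and $y=0$ otherwise. It has \textit{mobilization potential} $F(x)>0$.\medskip

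\noindent\textit{Narratives and platforms}

\noindent A narrative names some features of a government as the causes of $y$. Applied to $x$, it singles out the set $E$ of governments that share those features with $x$. We call $E$ a \textit{class}, and let $\mathcal{E}$ be an arbitrary family of non-empty classes. A \textit{platform} is a pair $(x,E)$ with $x\in E\in\mathcal{E}$. A \textit{society} is a list $(X,q,F,\mathcal{E})$ with two properties.

\begin{itemize}
\item The true narrative is available: every government belongs to a class on which $q$ is constant.
\item There are no relevant ties: $Fq$ has a unique maximizer $x^*$, with $q(x^*)>0$, and $F$ has a unique maximizer in each class, called its \textit{sponsor}.
\end{itemize}

\noindent Write $q^*=q(x^*)$ and $U^*=F(x^*)q^*$. Fix a class $E^*\ni x^*$ on which $q$ is constant. Its sponsor is $x^*$.

A \textit{two-policy society} is one in which $q=0$ outside $E^*$. The model of EGS, with generic potentials, is of this kind. There, a government is a policy $a\in\{\ell,h\}$ and a coalition $C$ of groups whose potentials $f_i(a)$ are positive, and $F(a,C)=\sum_{i\in C}f_i(a)$. Only the ``rational'' policy $h$ can succeed. The true narrative gives the class $E^*$ of all governments that adopt $h$, and the ``denialist'' narrative gives the class $X$. A ``tribal'' narrative gives the governments in which specified groups are in or out of power.\medskip

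\noindent\textit{Equilibrium}

\noindent Given a distribution $\sigma$ over platforms, let $\sigma(x)$ be its marginal on governments. When $\sigma(E)=\sum_{x\in E}\sigma(x)$ is positive, let $p_\sigma(E)=\sum_{x\in E}\sigma(x)q(x)/\sigma(E)$.

\begin{definition}[Equilibrium, following EGS]
A full-support distribution $\sigma$ is an $\varepsilon$-equilibrium if every platform with probability above $\varepsilon$ maximizes $F(x)p_\sigma(E)$. An equilibrium is a limit of $\varepsilon$-equilibria as $\varepsilon\to0$.
\end{definition}

The algorithm in the proof of EGS's Proposition 2 adapts directly to this setting and provides our benchmark. Let $\theta_x=U^*/F(x)$ be the belief that $x$ needs in order to match $U^*$. For $x\neq x^*$, the shortfall $c_x=\theta_x-q(x)$ is positive. Set $\rho(x^*)=1$. For the other governments, in increasing order of $F$, and for each class $E$ that $x$ sponsors, set
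\begin{equation}\label{rho}
\rho_E=\frac{1}{c_x}\sum_{x'\in E\setminus\{x\}}\rho(x')\,(q(x')-\theta_x),
\end{equation}
and let $\rho(x)$ be the largest of zero and these numbers $\rho_E$. Note that $\rho(x)=0$ whenever $F(x)<F(x^*)$.

\begin{lemma}\label{lem:static}
An equilibrium exists. Every equilibrium induces the distribution $\sigma^*(x)=\rho(x)/\sum_{x'}\rho(x')$ over governments.
\end{lemma}

\noindent\textit{Memory}

\noindent In each period $t=1,2,\ldots$, a platform $(x_t,E_t)$ rules. Conditional on this platform and the past, $y_t=1$ with probability $q(x_t)$. The \textit{precedents} of a class $E$ at $t$ are the periods $s<t$ with $x_s\in E$. Their outcomes form the \textit{record} of $E$.

A \textit{memory} is a probability distribution $w=(w_1,w_2,\ldots)$ with $w_1\geq w_2\geq\cdots$. When a platform invokes $E$, a share $w_j$ of each social group recalls the $j$-th most recent precedent. A voter who would have to reach beyond the start of the record draws a precedent uniformly instead. Only a favorable anecdote mobilizes her.

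It is convenient to describe $w$ by a random \textit{span} $N$, with
\[
\Pr(N=j)=j(w_j-w_{j+1}),\qquad\text{so that}\qquad w_j=\Ex\big[\mathbf{1}\{N\geq j\}/N\big].
\]
Let $b_t^j(E)$ be the average outcome in the last $j$ precedents of $E$. If there are fewer than $j$ we average over all of them, and if there are none we set $b_t^j(E)=0$. The share of favorable anecdotes and the platform's \textit{payoff} are then
\[
b_t(E)=\sum_j\Pr(N=j)\,b_t^j(E),\qquad U_t(x,E)=F(x)\,b_t(E).
\]

\noindent\textit{Political processes}

\noindent A \textit{process} is any rule, possibly random, that selects the ruling platform as a function of the past. Let $\sigma_T(x)$ be the fraction of the first $T$ periods in which $x$ rules. We use two notions of competition.

\begin{definition}[Exact Process]
A process is exact if, after an arbitrary finite initial stretch, the ruling platform maximizes $U_t$. When all payoffs are zero, $(x^*,E^*)$ rules. Other ties go to a government with the largest potential.
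\end{definition}

\begin{definition}[Competitive Process]\label{def:comp}
A process is $\varepsilon$-competitive if, almost surely, the following hold outside a set of periods of upper density at most $\varepsilon$:
\begin{itemize}
\item[$(a)$] the ruling platform is within $\varepsilon$ of maximizing $U_t$;
\item[$(b)$] $b_t(E^*)\geq q^*-\varepsilon$.
\end{itemize}
\end{definition}

Condition $(a)$ leaves close contests to be decided in any way, for instance by incumbency advantages or by forward-looking politicians. Condition $(b)$ says that the true record of $x^*$ is not lost. It plays the role of the trembles in the static definition. It is automatic when $q^*=1$ and $E^*$ has a precedent, and Section 6 derives it from small trembles in general. In two-policy societies we will also be able to do without it.

\section{The Last Anecdote}

We start with the process that EGS describe, in which $w_1=1$. Consider a two-policy society. Call $x\neq x^*$ \textit{viable} if it sponsors a class that contains $x^*$. Such a government is more popular than $x^*$ and can claim its successes, but it never succeeds itself. Let $M$ be the number of viable governments.

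\begin{proposition}\label{prop:last}
Let $w_1=1$ in a two-policy society, and consider an exact process with no initial stretch. After each failure of $x^*$, it rules again. After each success, the viable governments rule once each, in decreasing order of potential, and then $x^*$ returns. Consequently, almost surely,
\[
\sigma_T(x^*)\to\frac{1}{1+q^*M},\qquad \sigma_T(x)\to\frac{q^*}{1+q^*M}\quad\text{for every viable }x.
\]
\end{proposition}

\noindent The argument is short and introduces an ordering that we use throughout, so we give it now. The remaining proofs are in the Appendix.\medskip

\begin{proof}
All payoffs are initially zero, so $x^*$ rules first. As long as play follows the stated pattern, only $x^*$ succeeds, and classes that omit it have belief zero. If $x^*$ fails, so does the last precedent of every class that contains it. All payoffs are then zero, and $x^*$ rules again.

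If $x^*$ succeeds, every class that contains it has belief one. Each viable $x$ can obtain $F(x)>F(x^*)$, and one with the largest potential rules. It fails, which sets the belief of every class it sponsors to zero. It belongs to no class sponsored by another government of weakly lower potential, so those classes keep their beliefs. The viable governments therefore take their turns in order. After the last turn, only classes sponsored by $x^*$ have positive belief, and $x^*$ rules. The frequencies follow from the law of large numbers.
\end{proof}

In the fragmented societies of EGS, the procession opens with denial, which requires no exclusion. It continues with narratives that scapegoat ever weightier parts of society. Its length depends on how many governments are viable, whereas the equilibrium depends on how popular they are. For example, take two groups with $f_2(\ell)>f_1(\ell)>f_1(h)>f_2(h)$. The rational policy has frequency $1/(1+2q^*)$, while its equilibrium probability is $f_1(h)/f_2(\ell)$.

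\section{General Memories}

It is tempting to attribute this discrepancy to the shortness of memory alone. The next example suggests a different cause.\medskip

\noindent\textit{An illustrative example}

\noindent In the two-group society, let $q^*=1$, $f_1(h)=1$, $f_1(\ell)=2$ and $f_2(\ell)=3$. Equilibrium divides time equally among three platforms: group 1 with $h$ and the truth, group 1 with $\ell$ and a tribal narrative, and group 2 with $\ell$ and denial.

Now let all voters have the same large span $m$. Suppose that group 1 divides its time in office into alternating spells of $m/2$ periods of $h$ and $m/2$ periods of $\ell$. Its last $m$ periods in office always contain $m/2$ successes. The tribal narrative thus carries exactly its equilibrium belief, and nothing pushes group 1 to change its schedule.

The denialist narrative runs on a different clock. Once about $m/3$ successes accumulate, group 2 takes over. Roughly $2m/3$ failures are needed to push the first success of a spell out of memory, and only then can the spell be completed. Group 2 therefore rules at least about $2m/3$ periods per spell, against $m/2$ in equilibrium. The ratio does not improve as $m$ grows.\hfill$\square$\medskip

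A common span hides a cycle from the narrative that generates it, and other narratives exploit that cycle. The following definition identifies when this can happen. Let $(w^k)$ be a sequence of memories with spans $(N_k)$.

\begin{definition}[Rhythm]
The sequence $(w^k)$ has a rhythm if there are numbers $d_k>0$ such that, along a subsequence, $N_k/d_k$ converges in distribution on $[0,\infty]$ to a random variable $\Lambda$ that takes values in $\{1,2,\ldots\}\cup\{\infty\}$ and is finite with positive probability.
\end{definition}

Any sequence whose spans do not diverge in probability has a rhythm, with $d_k=1$. Two equal cohorts with spans $k$ and $2k$ have a rhythm, and so do cohorts with spans $k$ and $k^2$. Cohorts with spans $k$ and $\lceil\sqrt2\,k\rceil$ do not. We can now state our main result.

\begin{proposition}\label{prop:main}
For any sequence of memories $(w^k)$, the following are equivalent.
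\begin{itemize}
\item[$(i)$] The sequence has no rhythm.
\item[$(ii)$] In every society, for every $\varepsilon_k\to0$ and every choice of an $\varepsilon_k$-competitive process for each $w^k$, almost surely
\begin{equation}\label{conv}
\lim_{k\to\infty}\ \limsup_{T\to\infty}\ \max_{x\in X}\,|\sigma^k_T(x)-\sigma^*(x)|=0.
\end{equation}
\end{itemize}
If there is a rhythm, $(ii)$ already fails in a two-group society of EGS with $q^*=1$. If there is none, the processes in $(ii)$ also satisfy, almost surely,
\begin{align}
&\lim_{k\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t\leq T:\,x_t\in E}\big|b_t(E)-p_{\sigma^*}(E)\big|=0\quad\text{if }\sigma^*(E)>0,\label{beliefs}\\
&\lim_{k\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t\leq T}\Big|\frac1{D_k}\sum_{s=t}^{t+D_k-1}\mathbf{1}\{x_s=x\}-\sigma^*(x)\Big|=0\quad\text{for all }x,\label{local}
\end{align}
where $D_k=\lceil\gamma\cdot\mathrm{median}(N_k)\rceil$ and $\gamma>0$ is arbitrary.
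\end{proposition}

Property (\ref{beliefs}) confirms the reading that EGS proposed: the equilibrium belief is the probability of a favorable anecdote. Property (\ref{local}) says that the equilibrium proportions hold even over stretches that are a small fraction of the typical span, so there are no long political cycles. None of the conclusions depends on the initial history.

In the societies that EGS study, the positive conclusions also hold for the unperturbed process. Unlucky streaks then do discredit the true narrative from time to time, and condition $(b)$ is not assumed.

\begin{proposition}\label{prop:exact}
If $(w^k)$ has no rhythm, then (\ref{conv})--(\ref{local}) hold almost surely for every sequence of exact processes in every two-policy society.
\end{proposition}

The convergence proof treats governments in increasing order of potential, because the record that a sponsor invokes is written only by itself and by less popular governments. Suppose that the latter already rule in their equilibrium proportions. The sponsor's payoff cannot stay above $U^*$, since it would then take office and spoil its own record. Nor can the sponsor rule too often. Whenever its cumulative excess tenure reaches a new high, it has ruled too often in \textit{every} backward window, and voters of all spans abandon it together.

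These two observations pin down averages. The example shows that averages do not suffice for the next government in the order, which responds to how its predecessors are spread over time. We need to infer from a nearly constant belief that the record behind it is evenly spread. This inference is a Tauberian theorem, and it is the only step that uses more about memory than recency bias and the divergence of spans.

\section{Two Special Cases}

\subsection{Inattentive Voters}

Suppose that each voter stores one anecdote per class. When a new precedent occurs, she notices it with probability $\lambda$ and overwrites the old one. Then $w_j=\lambda(1-\lambda)^{j-1}$, and $\lambda=1$ is the process of Section 3. Since $\Pr(N=j)=j\lambda^2(1-\lambda)^{j-1}$, the variable $\lambda N$ converges in distribution, as $\lambda\to0$, to one with density $se^{-s}$.

More generally, suppose that $N_k/m_k$ has a limit distribution on $(0,\infty)$. A rhythm requires $d_k/m_k$ to have a finite positive limit point. Hence there is a rhythm exactly when the limit distribution is concentrated on $\{d,2d,\ldots\}$ for some $d>0$. A density rules this out.

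\begin{corollary}
As $\lambda\to0$, long-run frequencies and beliefs converge to their equilibrium values, in the sense of (\ref{conv})--(\ref{local}). This holds for exact processes in every two-policy society, and for $\varepsilon$-competitive processes with $\varepsilon\to0$ in every society.
\end{corollary}

Thus the equilibrium requires no voter to count or average anything. Inattention leaves different voters with anecdotes of different ages, and the electorate as a whole holds a representative sample.

\subsection{A Rich Domain of Tribal Narratives}

Consider the following society $\Gamma_n$, an instance of Section 5.2 of EGS with $q^*=1$. A left group has potential $1/2$ for $h$. A center group has potential $1/2$ for $h$ and $2$ for $\ell$. Each of $n$ right-wing factions has potential $1/n$ for $\ell$. All other potentials are zero. A tribal narrative may refer to the left, to the center, or to any set of factions. The government $x^*$ consists of the left and the center, and $U^*=1$. By EGS's Proposition 4, or by Lemma \ref{lem:static}, $\sigma^*(x^*)=1/3$ for every $n$.

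\begin{proposition}\label{prop:rich}
Consider exact processes in $\Gamma_n$ in which only $x^*$ rules during the initial stretch.
\begin{itemize}
\item[$(i)$] For every fixed memory, $\limsup_T\sigma_T(x^*)$ tends to zero as $n\to\infty$.
\item[$(ii)$] If all voters have the same span $m$ and the initial stretch has at least $m$ periods, then for every $n$ and $m$,
\[
\limsup_{T\to\infty}\sigma_T(x^*)\leq24\cdot2^{-n}.
\]
\end{itemize}
\end{proposition}

In equilibrium, a government that adopts $\ell$ includes at most one faction. The failures of these few governments are just frequent enough to keep every broader coalition out. That protection depends on the failures being remembered at all times. Under a common span they come in bursts and are forgotten in bursts, and in between every one of the $2^n$ coalitions of the center with some factions finds an opening.

The bound in part $(ii)$ is uniform in $m$. An electorate that remembers a very long but common stretch of each record can therefore do exponentially worse than the inattentive electorate, which approaches $1/3$ in the same society. Part $(i)$ adds that the memory required for the equilibrium to be a good approximation grows without bound as society fragments.

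\section{Model Foundations}

Condition $(b)$ of Definition \ref{def:comp} addresses a familiar trap. A policy that is abandoned after bad luck generates no new precedents, so its poor reputation need not be corrected (\citealp{SV}; \citealp{DM}). Very rare trembles remove this trap.

\begin{proposition}\label{prop:trembles}
Suppose that in every period, conditional on the past, $x^*$ rules with probability at least $\eta>0$. Then, almost surely, the periods with $b_t(E^*)<q^*-\varepsilon$ have upper density at most $\eta^{-1}\exp(-\varepsilon^2/(2w_1))$.
\end{proposition}

For instance, let a uniformly drawn platform rule with probability $\eta_k$, and let a payoff maximizer rule otherwise. If $\eta_k\to0$ and $w_1^k\log(1/\eta_k)\to0$, these processes are $\varepsilon_k$-competitive for some $\varepsilon_k\to0$, in every society.\medskip

\noindent\textit{Comment: The role of robustness}

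\noindent The equivalence in Proposition \ref{prop:main} concerns convergence that does not depend on how close contests are decided. For exact processes alone, we prove failure whenever spans do not diverge (Step \ref{st:short} in the Appendix) and for common spans of every length (Proposition \ref{prop:rich}). Both results use $q^*=1$. We do not claim that every rhythm defeats the exact process. In particular, we have not determined whether outcome shocks eventually dissolve the cycles of a common span under exact maximization.

\section{Related Literature}

The static model, its equilibrium concept and the idea of an anecdotal interpretation are due to EGS, building on \citet{ES}. The closest earlier result is EGS's Proposition 5. It establishes convergence with two policies and their restricted narrative domain, when beliefs are computed from the frequencies of all past platforms and the true success probabilities. Our voters respond to realized outcomes and forget on a separate clock for each narrative, and we obtain a condition that is necessary as well as sufficient.

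\citet{LRY} show that a simplistic worldview recurrently wins office against a correct one. \citet{LR} show that short memory produces cycles of polarization and consensus. Their cycles arise because the information in the recent past varies. Ours arise even with deterministic outcomes, and they are governed by the distribution of spans across voters.

More broadly, the paper concerns learning foundations for equilibria with misspecified models (\citealp{EP}; \citealp{EPY}). \citet{FLS24,FLS26} introduce selective and limited memory into such problems and define equilibrium concepts that limiting behavior must satisfy. We hold the equilibrium concept fixed and ask which memories lead to it globally. Evaluating an option by the record of a class resembles case-based reasoning \citep{GS} and valuation equilibrium \citep{JS}; \citet{Sat} studies convergence and cycles of coarse learning with non-overlapping classes and no forgetting. The representation of a population belief as the chance of a favorable anecdote follows \citet{OR} and \citet{Sp}.

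Our proofs adapt classical ideas. Recovering a sequence from its convolution with a kernel whose transform does not vanish is the principle of \citet{W}. Lattice distributions are also the exception in the renewal theorem of \citet{B}. The argument based on new highs is a form of Riesz's rising sun lemma. We prove the versions we need, since they must hold along arbitrary sequences of kernels and across endogenous clocks. Finally, with one false platform and deterministic outcomes, our process is a threshold automaton with memory. \citet{NS} analyze such an automaton with geometric weights, and \citet{CMGS} describe its periods under symmetric weights, which include a common span.

\section{Conclusion}

The equilibrium theory of false narratives applies to voters who reason from single anecdotes, provided that their memories have no rhythm. Under this condition, the equilibrium predicts how often each government rules and how often each narrative evokes a favorable memory, with any number of policies and any family of narratives. When the condition fails, the prediction is not robust, and it can be wrong by an exponential factor.

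The results also qualify the common complaint that voters forget too quickly. Lengthening a span that everyone shares can leave the effective policy exponentially rare. False narratives hold each other in check when their failures are forgotten gradually, by different people at different times.

\bigskip

\noindent{\LARGE Appendix: Proofs}\bigskip

\noindent\textbf{Proof of Lemma \ref{lem:static}}\medskip

\noindent For small $\varepsilon$, Kakutani's theorem, applied to the distributions that give each platform probability at least $\varepsilon$, yields an $\varepsilon$-equilibrium. Compactness yields an equilibrium.

Let $\sigma$ be any equilibrium. Along a subsequence of its approximations, the maximal payoff converges to some $U\geq U^*$. A platform $(x,E)$ in the support of $\sigma$ is eventually a maximizer, so $x$ sponsors $E$ and $F(x)p_\sigma(E)=U$. Choose such a platform with $F(x)$ minimal. The other members of $E$ have probability zero, so $U=F(x)q(x)$. Hence $U=U^*$, $x=x^*$ and $\sigma(x^*)>0$. It follows that for every $x\neq x^*$ and every class $E$ that it sponsors,
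\[
\sum_{x'\in E\setminus\{x\}}\sigma(x')(q(x')-\theta_x)\leq c_x\sigma(x),
\]
with equality for some such $E$ if $\sigma(x)>0$. Thus $\sigma(x)/\sigma(x^*)$ satisfies the recursion that defines $\rho$. $\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:main}}\medskip

\noindent We begin with two facts that hold for any fixed memory. Let $\chi^E_t=\mathbf{1}\{x_t\in E\}$. A sequence $u$ is \textit{supported on} $E$ if $u_t=0$ whenever $\chi^E_t=0$. For such a sequence, define
\[
(W^Eu)_t=\chi^E_t\sum_jw_ju_{t(j)},
\]
where $t(j)$ is the $j$-th most recent precedent of $E$ and missing terms are omitted. If we number the periods with $x_t\in E$ consecutively, which we call \textit{the clock of} $E$, then $W^Eu$ is the convolution $w*u$. Hence, if $|u|\leq1$,
\begin{equation}\label{cal}
\Big|\sum_{t\leq T}\big((W^Eu)_t-u_t\big)\Big|\leq\sum_jw_j\min\{j,T\}=o(T).
\end{equation}
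Also, for every constant $\theta$,
\begin{equation}\label{link}
\chi^E_t\,(b_t(E)-\theta)-\big(W^E[(y-\theta)\chi^E]\big)_t\to0\quad\text{as }t\to\infty,
\end{equation}
because only spans that exceed the number of precedents contribute to the difference.

Steps \ref{st:fourier}--\ref{st:verify} assume that there is no rhythm. Taking $d_k=1$ shows that $N_k\to\infty$ in probability, so $w_1^k=\Ex[1/N_k]\to0$. From now on all objects depend on $k$, which we usually suppress. An \textit{array} is a family $u=(u^k_t)$. Define
\[
\avg{u}=\limsup_{k\to\infty}\ \limsup_{T\to\infty}\ \frac1T\sum_{t\leq T}u_t^k.
\]
We use the following terms.
\begin{itemize}
\item An array $u$ is \textit{small} if $\avg{|u|}=0$. A set of periods is \textit{rare} if its indicator is small.
\item A \textit{short scale} is a sequence $L=(L_k)$ of positive numbers with $L_k/N_k\to0$ in probability.
\item An array $u$ is \textit{negligible} if there are a short scale $L$ and a small array $e\geq0$ such that, for every $k$ and every finite interval $I$ of periods,
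\begin{equation}\label{negl}
\Big|\sum_{t\in I}u_t\Big|\leq L+\sum_{t\in I}e_t.
\end{equation}
\end{itemize}
Negligible arrays form a vector space that contains the small ones. Write $u\approx u'$ if $u-u'$ is negligible. This implies $\avg{u}=\avg{u'}$. Negligibility refers to no particular class, which will let us pass from one clock to another.

\begin{step}\label{st:fourier}
Fix $\gamma\in(0,1)$ and $K>0$. Let $Q_k$ be the least integer with $\Pr(N_k\leq Q_k)\geq\gamma$, and let $L_k(\gamma)=\lceil\gamma Q_k\rceil$. Write $\hat w(\xi)=\sum_jw_je^{\mathrm{i}j\xi}$. There is $\mu>0$ such that, for all large $k$, $|\hat w^k(\xi)|\geq\mu$ whenever $|\xi|\leq K/L_k(\gamma)$.
\end{step}

\begin{proof}
Otherwise, by symmetry and since $\hat w(0)=1$, there are $\xi_k\in(0,K/L_k(\gamma)]$ with $\hat w^k(\xi_k)\to0$ along a subsequence. Since $Q_k\to\infty$, we have $\xi_k\to0$. The function
\[
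\psi(s)=\frac{\sin s}{s}+\mathrm{i}\,\frac{1-\cos s}{s},\qquad\psi(0)=1,\quad\psi(\infty)=0,
\]
is continuous on $[0,\infty]$. Summing a geometric series gives, for $\xi\in(0,\pi]$,
\[
|\hat w(\xi)|=\Big|\Ex\Big[\frac1N\sum_{j=1}^Ne^{\mathrm{i}j\xi}\Big]\Big|=\frac{\xi}{2\sin(\xi/2)}\,|\Ex\,\psi(\xi N)|\geq|\Ex\,\psi(\xi N)|.
\]
Along a further subsequence, $\xi_kN_k$ converges in distribution on $[0,\infty]$ to some $\zeta$ with $\Ex\,\psi(\zeta)=0$. The imaginary part of $\psi$ is non-negative, so $\zeta\in\{0,2\pi,4\pi,\ldots\}\cup\{\infty\}$ almost surely. The real part then gives $\Pr(\zeta=0)=0$. Finally, $\xi_kQ_k\leq K/\gamma$ implies $\Pr(\zeta\leq K/\gamma)\geq\gamma$. Thus $d_k=2\pi/\xi_k$ defines a rhythm, a contradiction.
\end{proof}

\begin{step}\label{st:tauber}
Let $u$ be a uniformly bounded array supported on $E$. Then $W^Eu$ is small if and only if $u$ is negligible.
\end{step}

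\begin{proof}
Assume $|u|\leq1$. Index $u$ by the clock $n$ of $E$, with $u_n=0$ for $n\leq0$. Let $n(T)\leq T$ be the reading of this clock at time $T$.

Suppose (\ref{negl}) holds. Let $\tilde e_n$ be the sum of $e_t$ from the $n$-th occurrence of $E$ up to, but excluding, the next one, and let $\tilde e_n=0$ for $n\leq0$. For every $j$,
\[
\Big|\frac1j\sum_{i=1}^ju_{n-i}\Big|\leq\min\{1,L/j\}+\frac1j\sum_{i=1}^j\tilde e_{n-i}.
\]
Averaging over the span and summing over $n\leq n(T)$ gives
\[
\sum_{t\leq T}|(W^Eu)_t|\leq T\cdot\Ex\min\{1,L/N\}+\sum_{t\leq T}e_t.
\]
Hence $W^Eu$ is small.

Conversely, suppose $W^Eu$ is small. Fix $\gamma$, let $L=L_k(\gamma)$, and let $(Au)_n=L^{-1}\sum_{i=0}^{L-1}u_{n-i}$. On $[-\pi,\pi]$, the Fourier multiplier of $A$ has modulus at most $\min\{1,\pi/(L|\xi|)\}$. Let $u'$ agree with $u$ for $n\leq n(T)$ and vanish afterwards. Then
\[
\|w*u'\|_2^2\leq\|w*u'\|_1\leq\sum_{t\leq T}|(W^Eu)_t|+\sum_jw_j\min\{j,T\}.
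\]
Split the frequencies at $|\xi|=K/L$. By Parseval's identity and Step \ref{st:fourier}, for large $k$,
\[
\sum_{n\leq n(T)}(Au)_n^2\leq\|Au'\|_2^2\leq\mu^{-2}\|w*u'\|_2^2+(\pi/K)^2\,T.
\]
Divide by $T$ and let $T$, then $k$, then $K$ tend to infinity. By the Cauchy--Schwarz inequality, $e=|Au|$ is small when viewed as an array supported on $E$.

This holds for each fixed $\gamma$. It therefore remains true when $\gamma$ is replaced by a sequence $\gamma_k$ that tends to zero slowly enough. The scale $L=L_k(\gamma_k)$ is then short, because $L/N_k\leq\gamma_k+1/N_k$ with probability at least $1-\gamma_k$. The sums of $u$ and $Au$ over any interval differ by at most $2L$. So (\ref{negl}) holds with $e$ and the scale $2L$.
\end{proof}

\begin{step}\label{st:noise}
Almost surely, the array $(y_t-q(x_t))\chi_t^E$ is negligible for every class $E$.
\end{step}

\begin{proof}
Take a short scale of integers $L_k\to\infty$ and cut time into blocks of length $L$. Conditional on the past, the absolute value of the sum over a block has mean at most $\sqrt L$. By the strong law for bounded martingale differences, the long-run average of these absolute values is almost surely at most $\sqrt L$. On each block let $e_t$ equal the absolute value of the block's sum divided by $L$. Then $e$ is small, and (\ref{negl}) holds with the scale $2L$.
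\end{proof}

Fix realizations for which Step \ref{st:noise} holds. Steps \ref{st:cap}--\ref{st:close} use only two further properties of these realizations.
\begin{itemize}
\item[(P1)] For every $\delta>0$, outside a rare set, $x_t$ sponsors $E_t$ and $(x_t,E_t)$ is within $\delta$ of maximizing $U_t$.
\item[(P2)] For every $\delta>0$ and every short scale $L$, outside a rare set, either $x_t=x^*$ or $b_t^j(E_t)\geq\theta_{x_t}-\delta$ for some $j\geq L$.
\end{itemize}
Let $Z^x_t=\mathbf{1}\{x_t=x\}$ and $H=Z^{x^*}$. We prove two claims by induction on $F(x)$:
\begin{itemize}
\item[(A$_x$)] $\chi^E\cdot(b(E)-\theta_x)^+$ is small for every class $E$ sponsored by $x$;
\item[(B$_x$)] $Z^x\approx\rho(x)H$.
\end{itemize}
Fix $x$ and assume both claims for all governments of lower potential. For a class $E$ sponsored by $x$, let $u^E=(y-\theta_x)\chi^E$. Step \ref{st:noise} and the induction hypothesis give
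\[
u^E\approx(q(x)-\theta_x)Z^x+\sum_{x'\in E\setminus\{x\}}(q(x')-\theta_x)\rho(x')H.
\]
If $x=x^*$, the right-hand side is zero. Then (A$_x$) follows from Step \ref{st:tauber} and (\ref{link}), and (B$_x$) is trivial. So let $x\neq x^*$, and write $Z,c,\theta,\rho$ for $Z^x,c_x,\theta_x,\rho(x)$. By (\ref{rho}),
\begin{equation}\label{uE}
u^E\approx c\,(\rho_EH-Z).
\end{equation}

\begin{step}\label{st:cap}
Claim {\rm(A$_x$)} holds.
\end{step}

\begin{proof}
Fix $E$. Let $Y=\chi^E-Z$ indicate its other members, and let $r=\sum_{x'\in E\setminus\{x\}}\rho(x')$, so that $Y\approx rH$. Put $a=c\rho_E/r$ if $r>0$. If $r=0$, then $\rho_E=0$, and we put $a=0$. In either case (\ref{uE}) gives $u^E\approx aY-cZ$. By Step \ref{st:tauber} and (\ref{link}), $\chi^E(b(E)-\theta)$ differs from $W^E(aY-cZ)$ by a small array. This settles the case $a\leq0$.

Let $a>0$. Since $W^E\chi^E-\chi^E$ vanishes as $t\to\infty$, the array $\chi^E(b(E)-\theta)$ differs by a small array from
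\[
\beta=(a+c)W^EY-c\chi^E.
\]
Fix $\delta>0$. Call a period with $Y_t=1$ \textit{bad} if $\beta_t>\delta$, and \textit{good} otherwise. When $Y_t=1$, the ruler has lower potential than $x$. Therefore (P1) and the induction hypothesis imply that for every $\delta'>0$, in all such periods outside a rare set,
\[
F(x)b_t(E)\leq U_t(x_t,E_t)+\delta'\leq U^*+2\delta'.
\]
It follows that the indicator $B$ of bad periods is small.

Use the clock of $E$, and let $n'$ be the last good index before $n$. Since $w$ is non-increasing, the indices before $n'$ contribute at most $(w*Y)_{n'}$ to $(w*Y)_n$. The index $n'$ contributes at most $w_1$, and later indices contribute at most $(w*B)_n$. Hence
\[
\beta_n\leq\delta+(a+c)\big(w_1+(w*B)_n\big).
\]
This also holds if no good index precedes $n$. Now $w_1\to0$, and $W^EB$ is small by (\ref{cal}). Thus $\avg{\beta^+}\leq\delta$, and $\delta$ is arbitrary.
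\end{proof}

\begin{step}\label{st:record}
$\avg{Z-\rho H}\leq0$.
\end{step}

\begin{proof}
Choose a short scale $L_0$ and a small array $e\geq0$ that verify (\ref{uE}) for all classes sponsored by $x$. Fix $\delta>0$, and define the short scale $L=(L_0+c)/\delta$ and the sums
\[
G_t=\sum_{s<t}\big[c(Z_s-\rho H_s)-2\delta-e_s\big].
\]
These sums can rise only when $x$ rules, and then by at most $c$.

Consider a period $t$ in which $x$ rules, (P1) and (P2) apply, and $E=E_t$ has at least $L$ precedents. The other periods in which $x$ rules are rare. By (P2), there is an interval $I=\{s,\ldots,t-1\}$ that contains $j\geq L$ precedents of $E$ and satisfies $\sum_Iu^E\geq-\delta j$. Since $\rho\geq\rho_E$,
\[
\sum_Ic(Z-\rho H)\leq\sum_Ic(Z-\rho_EH)\leq\delta j+L_0+\sum_Ie.
\]
As $|I|\geq j$, we obtain $G_t-G_s\leq L_0-\delta j\leq-c$, and so $G_{t+1}\leq G_s$. The running maximum of $G$ therefore rises only in a rare set of periods, each time by at most $c$. This gives $c\avg{Z-\rho H}\leq2\delta$ for every $\delta>0$.
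\end{proof}

\begin{step}\label{st:close}
Claim {\rm(B$_x$)} holds. Consequently, {\rm(P1)} and {\rm(P2)} imply (\ref{conv})--(\ref{local}).
\end{step}

\begin{proof}
If $\rho=0$, then $Z$ is small by Step \ref{st:record}. Otherwise, choose $E$ with $\rho_E=\rho$, and let $z=W^Eu^E$. By (\ref{cal}), (\ref{uE}) and Step \ref{st:record}, $\avg{-z}\leq0$. By (\ref{link}) and Step \ref{st:cap}, $z^+$ is small. Since $|z|=2z^+-z$, the array $z$ is small. By Step \ref{st:tauber}, $u^E$ is negligible, and (\ref{uE}) gives (B$_x$). This completes the induction.

Summing (B$_x$) over $x$ yields $1\approx H\sum_x\rho(x)$. Hence $Z^x\approx\sigma^*(x)$ for every $x$. Applying (\ref{negl}) to $\{1,\ldots,T\}$ gives (\ref{conv}). Applying it to intervals of length $D_k$ gives (\ref{local}), because $L_k/D_k\to0$ for every short scale. Finally, if $\sigma^*(E)>0$, then
\[
(y-p_{\sigma^*}(E))\chi^E\approx\sum_{x\in E}\sigma^*(x)\big(q(x)-p_{\sigma^*}(E)\big)=0.
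\]
Step \ref{st:tauber} and (\ref{link}) now give (\ref{beliefs}).
\end{proof}

\begin{step}\label{st:verify}
If $\varepsilon_k\to0$, then $\varepsilon_k$-competitive processes almost surely satisfy {\rm(P1)} and {\rm(P2)}.
\end{step}

\begin{proof}
Outside a rare set, conditions $(a)$ and $(b)$ hold, and so $U_t(x_t,E_t)\geq U^*-(1+F(x^*))\varepsilon_k$. If $x_t$ were not the sponsor of $E_t$, the sponsor would obtain a payoff that is higher by an amount bounded away from zero. For large $k$ this contradicts $(a)$, which proves (P1).

For (P2), we may assume $\delta<\min_x\theta_x$. If $b_t^j(E_t)<\theta_{x_t}-\delta$ for all $j\geq L$, then $b_t(E_t)\leq\theta_{x_t}-\delta+\Pr(N<L)$. Since $\Pr(N<L)\to0$, this contradicts the payoff bound for large $k$.
\end{proof}

We have shown that $(i)$ implies $(ii)$, (\ref{beliefs}) and (\ref{local}). For the converse, take the two-group society with $q^*=1$, $f_1(h)=1$, $f_2(h)=0$ and $f_2(\ell)>f_1(\ell)>0$. Its governments are $x^*=(h,\{1\})$, $x^1=(\ell,\{1\})$ and $x^2=(\ell,\{2\})$. The only classes that can have a positive belief are $E^*=\{x^*\}$, $E^1=\{x^*,x^1\}$ and $X$. It suffices to violate (\ref{conv}) along a subsequence, since for the other $k$ we can use an exact process that starts with $x^*$, which is $0$-competitive.

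\begin{step}\label{st:short}
If $N_k$ does not tend to infinity in probability, then $(ii)$ fails, even for exact processes.
\end{step}

\begin{proof}
Along a subsequence, $w_1=\Ex[1/N]\geq3\kappa$ for some $\kappa>0$. Let $f_1(\ell)=1/2$ and $f_2(\ell)=1/(1-\kappa)$, so that $\sigma^*(x^2)=\kappa$. In the exact process with no initial stretch, only $x^*$ and $x^2$ rule. Let $z=\sigma_T(x^2)$. By (\ref{cal}) and (\ref{link}), the average of $1-b_t(X)$ up to $T$ is $z+o(1)$. Immediately after $x^2$ rules, $1-b_t(X)\geq w_1$. Whenever $x^*$ rules, $1-b_t(X)\geq\kappa$. Hence
\[
z\geq3\kappa z+\kappa(1-2z)-o(1),
\]
and $\liminf_T\sigma_T(x^2)\geq\kappa/(1-\kappa)>\kappa$ along the subsequence.
\end{proof}

\begin{step}\label{st:long}
If $N_k\to\infty$ in probability and there is a rhythm, then $(ii)$ fails.
\end{step}

\begin{proof}
Pass to the subsequence along which $N_k/d_k$ converges to $\Lambda$. Then $d_k\to\infty$, so we may take $d=d_k$ to be an even integer. Let $\phi(s)=\mathrm{dist}(s,\mathbb{Z})/s$. This function extends continuously to $[0,\infty]$ and vanishes at the values of $\Lambda$, so $\Ex\,\phi(N/d)\to0$. Fix an integer $J$ with $p=\Pr(\Lambda=J)>0$, and choose $\kappa>0$ so small that
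\begin{equation}\label{kappa}
\frac{1-4(J+1)\kappa}{1+\kappa}>1-p.
\end{equation}
Let $f_1(\ell)=2$ and $f_2(\ell)=2(1+\kappa)$. The weights $\rho$ of $x^*,x^1,x^2$ are $1,1,2\kappa$.

A \textit{round} is a list of $d/2$ copies of $(x^1,E^1)$ followed by $d/2$ copies of $(x^*,E^*)$. In each period, let $(x^2,X)$ rule if its payoff exceeds one. Otherwise, let the next entry in an endless list of rounds rule. Every spell of $x^2$ ends, because it drives $b_t(X)$ toward zero. The record of $E^1$ has period $d$ and mean $1/2$. Hence $|b_t^j(E^1)-1/2|\leq\phi(j/d)$ once there are $j$ precedents. Both listed platforms thus eventually have payoffs that are close to one when $k$ is large, and the processes are $\varepsilon_k$-competitive for some $\varepsilon_k\to0$.

Suppose that (\ref{conv}) holds. Below, $o(1)$ denotes terms that vanish as first the number of rounds and then $k$ tend to infinity. On average, $x^2$ rules $(\kappa+o(1))d$ periods per round. Let $t_i$ be the period in which the first entry of round $i+1$ rules. Since $x^2$ does not rule at $t_i$,
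\begin{equation}\label{noentry}
1-2b_{t_i}(X)\geq\frac{\kappa}{1+\kappa}.
\end{equation}
Let $M_i(j)$ count the periods ruled by $x^2$ among the $j$ periods before $t_i$. The times $t_i$ are at least $d$ apart. So for every integer $r\geq0$, each period is counted in at most $r$ of the numbers $M_i(rd)$, and their average over $i$ is at most $(\kappa+o(1))rd$. Comparing $j$ with the nearest multiple of $d$ gives, uniformly in $j$,
\begin{equation}\label{count}
\text{average over }i\text{ of }\ M_i(j)/j\ \leq\ \kappa+2\phi(j/d)+o(1).
\end{equation}
Call $i$ \textit{calm} if $M_i((J+1)d)\leq d/4$. By Markov's inequality, the fraction of calm indices is at least $1-4(J+1)\kappa-o(1)$.

For $j<t_i$, the $j$ periods before $t_i$ contain the last $j-M_i(j)$ entries of the completed rounds. Since a round ends with its successes, at least half of these entries are successes. Thus
\[
1-2b^j_{t_i}(X)\leq M_i(j)/j.
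\]
For spans near $Jd$ we can say more. Let $\mathcal{J}=\{j:|j/d-J|\leq\gamma_k\}$, where $\gamma_k\leq1/4$ tends to zero slowly enough that $\Pr(N\in\mathcal{J})\to p$. If $i$ is calm and $j\in\mathcal{J}$, then $j-M_i(j)\geq Jd-d/2$. The window then contains all the successes of the last $J$ rounds, so $1-2b^j_{t_i}(X)\leq1-Jd/j\leq\gamma_k$. By (\ref{noentry}), calm indices therefore satisfy
\[
\frac{\kappa}{1+\kappa}\leq\Ex\Big[\frac{M_i(N)}{N}\,\mathbf{1}\{N\notin\mathcal{J}\}\Big]+\gamma_k+\Pr(N\geq t_i).
\]
Averaging over $i$ and using (\ref{count}), we obtain
\[
\frac{\kappa}{1+\kappa}\big(1-4(J+1)\kappa\big)\leq\kappa(1-p)+o(1),
\]
which contradicts (\ref{kappa}).
\end{proof}

\noindent Steps \ref{st:short} and \ref{st:long} show that $(ii)$ implies $(i)$. $\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:exact}}\medskip

\noindent By Steps \ref{st:fourier}--\ref{st:close}, it suffices to verify (P1) and (P2). A maximizer with a positive payoff sponsors its class, and $x^*$ sponsors $E^*$. So (P1) holds.

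We first show that $E^*$ occurs infinitely often. Otherwise, from some period on, all outcomes are zero and the ruler's payoff is positive. In particular, some success has occurred, necessarily in $E^*$. The ruler's payoff tends to zero, so the eventually constant belief $b_t(E^*)$ is zero. If $N$ is unbounded, the past success makes this impossible. If $N$ is bounded, the ruler's payoff is eventually exactly zero, which is again a contradiction.

The outcomes $y(1),y(2),\ldots$ on the clock of $E^*$ are i.i.d.\ with mean $q^*$. Extend them to a two-sided i.i.d.\ sequence. Fix $\delta\in(0,\min_x\theta_x)$ and a short scale $L$. Enlarging $L$ only strengthens (P2), so we assume that $L_k$ is an integer and tends to infinity. Choose a rational $\delta'\in(0,q^*)$ with $\delta'F(x^*)/F(x)\leq\delta/2$ for all $x$.

Let $R_n$ be the largest $j$ for which the average of $y(n-j+1),\ldots,y(n)$ is below $q^*-\delta'$, or zero if there is none. The sequence $(R_n)$ is stationary and ergodic. By Hoeffding's inequality it has an exponential tail, and its law does not depend on $k$. Almost surely, simultaneously for all $k$, rational $\delta'$ and integer $L$, we thus have $R_n<n$ for large $n$ and
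\begin{equation}\label{birk}
\frac1T\sum_{n\leq T}R_n\mathbf{1}\{R_n>L\}\to\Ex\big[R_0\mathbf{1}\{R_0>L\}\big].
\end{equation}

Consider a late period $t$ with $x_t\neq x^*$, and let $n$ be the number of precedents of $E^*$. The ruler's payoff is positive, and $b_t^j(E^*)\geq q^*-\delta'$ for all $j>R_n$. Since the ruler does at least as well as $(x^*,E^*)$,
\begin{equation}\label{dip}
b_t(E_t)\geq(\theta_{x_t}-\delta/2)\Pr(N>R_n).
\end{equation}
If $R_n\leq L$, then $\Pr(N>R_n)\geq\Pr(N>L)\to1$. For large $k$, the argument of Step \ref{st:verify} gives the span that (P2) requires.

Now let $R_n>L$. Discard $t$ if $E_t$ has had fewer than $R_n$ precedents after the last occurrence of $E^*$. For each $n$ this discards at most $|\mathcal{E}|R_n$ periods. By (\ref{birk}), the discarded periods are rare. In the remaining periods, the last $R_n$ precedents of $E_t$ are failures, so $b_t^j(E_t)=0$ for $j\leq R_n$. As the payoff is positive, $\Pr(N>R_n)>0$. Then (\ref{dip}) implies $b_t^j(E_t)\geq\theta_{x_t}-\delta/2$ for some $j>R_n>L$. This proves (P2). $\square$\bigskip

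\noindent\textbf{Proof of Proposition \ref{prop:rich}}\medskip

\noindent For a set $V$ of factions, let $x_V$ be the government in which the center and $V$ adopt $\ell$. Its potential is $F_v=2+v/n$, where $v=|V|$. Let $E_V$ be the class in which all factions outside $V$ are out of power. Its sponsor is $x_V$.

After the first period, $(x^*,E^*)$ always has payoff one, so no other government that adopts $h$ ever rules. Classes that omit $x^*$ therefore have belief zero. The classes that contain $x^*$ and are not sponsored by it are the classes $E_V$ and the class in which the center is in power. The latter has the same sponsor and the same record as $X$, and can be ignored. Thus only $x^*$ and the governments $x_V$ rule. The record of $E_V$ consists of the successes of $x^*$ and the failures of all $x_{V'}$ with $V'\subseteq V$. Any unbroken run of failures drives the ruler's payoff to zero, so $x^*$ rules infinitely often.\medskip

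\noindent\textit{Part $(i)$.} Up to an error that vanishes as $t\to\infty$, the belief $b_t(E_V)$ is the $w$-weighted sum of its record. Call the periods ruled by $x^*$ or $x_\varnothing$ \textit{ticks}. Choose $J_0$ with $\sum_{j\leq J_0}w_j>1/2$. After $J_0$ consecutive ticks of $x^*$, the payoff of $x_\varnothing$ exceeds one. So $x^*$ has at most $J_0$ consecutive ticks after the initial stretch.

When $x_\varnothing$ rules, $b_t(E_\varnothing)\geq1/2$ and $F_1b_t(E_{\{i\}})\leq2b_t(E_\varnothing)$ for every faction $i$. Hence
\[
b_t(E_\varnothing)-b_t(E_{\{i\}})\geq\frac{1}{2(2n+1)}>\frac1{7n}.
\]
The record of $E_{\{i\}}$ is that of $E_\varnothing$ with failures inserted. Inserting a failure at rank $j$ or beyond lowers the weighted sum by at most $\sum_{j'\geq j}(w_{j'}-w_{j'+1})=w_j$. Let $P_j$ count the periods ruled by one-faction governments between the $j$-th most recent tick and the following tick. For any $J$, at least $n-\sum_{j\leq J}P_j$ factions have no insertion in the last $J$ of these stretches. Summing over those factions shows that at every late tick of $x_\varnothing$,
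\[
1\leq\frac1n\sum_{j\leq J}P_j+7\sum_{j>J}w_jP_j.
\]
Sum over these ticks up to $T$. Each period is counted at most once for each $j$, so
\[
\limsup_T\sigma_T(x^*)\leq J_0\limsup_T\sigma_T(x_\varnothing)\leq J_0\Big(\frac Jn+7\sum_{j>J}w_j\Big).
\]
With $J=\lceil\sqrt n\rceil$, this tends to zero.\medskip

\noindent\textit{Part $(ii)$.} The bound is trivial for $n\leq4$, so let $n\geq5$. Define
\[
K_v=\lceil m/F_v\rceil,\qquad B_v=m+1-K_v,\qquad\Delta=K_0-K_1.
\]
Then $K_v$ is non-increasing in $v$, and $2B_0\geq m+1>B_v$. Call $x_V$ \textit{active} if the last $m$ precedents of $E_V$ include at least $K_v$ successes. Only an active $x_V$ can rule, and $x^*$ rules exactly when none is active.

Let \textit{gap} $0$ be the run of failures that follows the initial stretch. Let gap $i$ be the possibly empty run that follows the $i$-th subsequent success. Gaps with negative indices are empty. Consider the position of the $K_v$-th most recent success in the record of $E_V$. It gives the following rule.

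\begin{itemize}
\item[(R1)] During gap $i$, $x_V$ is active if and only if gaps $i-K_v+1,\ldots,i$ have so far added fewer than $B_v$ failures to the record of $E_V$.
\end{itemize}

\noindent Just before each success after the initial stretch, no government is active. So in gaps $i\geq1$, the last $m$ precedents of $E_V$ include at most $K_v$ successes. Comparing payoffs gives a second rule.

\begin{itemize}
\item[(R2)] In gaps $i\geq1$, if $V'\subsetneq V$ and $K_{|V'|}=K_v$, then $x_{V'}$ does not rule while $x_V$ is active.
\end{itemize}

By (R1), $x_\varnothing$ rules exactly $B_0$ times in each of the gaps $0,K_0,2K_0,\ldots$, and in no other gap. Divide the gaps $1,2,\ldots$ into \textit{cycles} of $K_0$ gaps. Number the gaps of a cycle $1,\ldots,K_0$, and those before it $0,-1,\ldots$. We claim that in every cycle after the first, each $x_V$ with $v\geq1$ rules at least $mv/(12n)$ times.\medskip

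\noindent\underline{Case I: $\Delta=0$.} By (R1), the failures of $x_\varnothing$ keep each one-faction government inactive at positions $1,\ldots,K_0-1$. At position $K_0$, it rules $B_0$ times by (R1) and (R2). In every cycle after the first, position $0$ therefore adds at least $2B_0>B_v$ failures to the record of each $E_V$ with $v\geq1$. Hence $x_V$ does not rule at positions $1,\ldots,K_v-1$. The same statement applies to each subset of $V$, whose threshold is at least $K_v$. At position $K_v$, subsets with a larger threshold do not rule, and (R2) applies to the others. So $x_V$ rules $B_v\geq m/2$ times.\medskip

\noindent\underline{Case II: $\Delta\geq1$.} We have $\Delta\leq\frac12+\frac{m}{4n+2}$. Thus $m\geq2n+1$ and $\Delta\leq m/(2n+1)$, which implies $2\Delta<m/3\leq K_n$.

Consider a one-faction government. Gap $0$ adds at least $B_1$ failures to its record. By (R1), in the first cycle it rules only at position $K_1$, where it rules $B_1=B_0+\Delta$ times. We show by induction that in each later cycle it rules $\Delta$ times at position $K_1-\Delta$, $B_0$ times at position $K_1$, and nowhere else. From the previous cycle, its record has at least $B_0$ failures at position $-\Delta$, exactly $B_0$ at position $0$, and none in between. Apply (R1) at each position $i$.
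\begin{itemize}
\item For $1\leq i<K_1-\Delta$, positions $-\Delta$ and $0$ are both counted, so it is inactive.
\item At $i=K_1-\Delta$, only the $B_0$ failures at position $0$ are counted, so it rules $\Delta$ times. It then stays inactive through position $K_1-1$.
\item At $i=K_1$, only these $\Delta$ failures are counted, so it rules $B_0$ times.
\item For $K_1<i\leq K_0$, positions $K_1-\Delta$ and $K_1$ are both counted because $2\Delta<K_1$, so it is inactive.
\end{itemize}

Now take any cycle after the first. If $v\geq2$, position $-\Delta$ adds at least $2B_0>B_v$ failures to the record of $E_V$. Hence $x_V$ does not rule at positions $1-\Delta,\ldots,K_v-\Delta-1$. We have just seen that this is also true for $v=1$. It therefore applies to every non-empty subset of $V$.

When the gap at position $K_v-\Delta$ opens, the only failures that (R1) counts for $x_V$ are thus the $B_0$ failures of $x_\varnothing$ at position $0$. In this gap, $x_\varnothing$ and the subsets with a larger threshold do not rule, and (R2) applies to the other subsets. So $x_V$ rules $B_v-B_0=K_0-K_v$ times. This number is at least one, and it is at least
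\[
\frac m2-\frac m{F_v}-1\geq\frac{mv}{6n}-1.
\]
Averaging the two bounds proves the claim.\medskip

Each cycle contains $K_0\leq m$ successes. By the claim, each cycle after the first contains at least $\sum_Vm|V|/(12n)=m2^n/24$ failures. The bound follows. $\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:trembles}}\medskip

\noindent The class $E^*$ almost surely occurs infinitely often. As above, extend its outcomes to a two-sided i.i.d.\ sequence $y(n)$. Let $B_n$ indicate that $\sum_jw_jy(n+1-j)<q^*-\varepsilon/2$. Since $\sum_jw_j^2\leq w_1$, Hoeffding's inequality gives $\Ex B_n\leq\exp(-\varepsilon^2/(2w_1))$.

Let $n(t)$ be the number of precedents of $E^*$ at $t$. The belief $b_t(E^*)$ differs from the above weighted sum by at most $\Pr(N>n(t))$, which tends to zero. So for large $t$, $b_t(E^*)<q^*-\varepsilon$ implies $B_{n(t)}=1$. In each period, $n(t)$ advances with conditional probability at least $\eta$. By the strong law for bounded martingale differences, almost surely,
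\[
\eta\sum_{t\leq T}B_{n(t)}\leq\sum_{t\leq T}B_{n(t)}\chi_t^{E^*}+o(T)\leq\sum_{n=0}^TB_n+o(T).
\]
The ergodic theorem completes the proof. $\square$

\end{document}
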